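\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}

\title[A short proof of the higher Lefschetz formula]
{A short proof of the higher Lefschetz formula on $\Gamma$-proper manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

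\begin{document}

\begin{abstract}
Let a discrete group $\Gamma$ act properly and cocompactly on a spin manifold.
Piazza, Posthuma, Song and Tang found a fixed point formula for the pairing of the
index class of a twisted Dirac operator with a delocalized cyclic cocycle on
$\CC\Gamma$. We deduce their formula, in every degree and without growth
conditions, from the classical local equivariant index theorem. The point is that
the higher index is a degree zero Lefschetz number of the same Dirac operator,
twisted by a one-form with nilpotent coefficients. We also correct the universal
constant in the formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of a fixed point formula in higher index theory.
The proof is a reduction to the compact case, so we recall that case first. Let
$M$ be a closed spin manifold of even dimension $n$, let $V$ be a Hermitian bundle
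with a unitary connection, and let $D=D_V$ be the Dirac operator on
$E=\mathcal S\otimes V$. If $\gamma$ belongs to a compact group of symmetries of
these data, the theorem of Atiyah, Segal and Singer \cite{ASII,ASIII} says that
\[
\Tr(\gamma|_{\ker D^+})-\Tr(\gamma|_{\ker D^-})
=\int_{M^\gamma}(-i)^{\frac{n-a}2}AS_\gamma(D_V).
\]
Here $a$ is the local dimension of the fixed point set $M^\gamma$, and
\begin{equation}\label{eq:AS}
AS_\gamma(D_V)=
{\det}^{\frac12}\Big(\frac{R^T/4\pi i}{\sinh(R^T/4\pi i)}\Big)\,
{\det}^{-\frac12}\Big(1-\gamma e^{-\frac{R^\perp}{2\pi i}}\Big)\,
\tr\Big(\gamma e^{-\frac{F^V}{2\pi i}}\Big),
\end{equation}
where $R^T$, $R^\perp$ and $F^V$ are the curvatures of $TM^\gamma$, of the normal
bundle and of $V$. The heat equation proofs \cite{DP,Gi,BGV,PW} yield a local
version of this formula, which is Theorem \ref{thm:local} below.

From now on $M$ need not be compact. Instead a discrete group $\Gamma$ acts
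properly and cocompactly on $M$, and the action lifts to the spin structure and to
$V$, preserving metrics and connections. Then $D$ has an index class $\Ind_c(D)$
in the $K$-theory of the algebra $\cA=\cA^c_\Gamma(M,E)$ of invariant smoothing
operators of $\Gamma$-compact support. A cyclic cocycle $\tau$ on $\CC\Gamma$
induces a cyclic cocycle $\Phi(\tau)$ on $\cA$, and so a \emph{higher index}
$\langle\Ind_c(D),\Phi(\tau)\rangle$.

The cyclic cohomology of $\CC\Gamma$ is a product over conjugacy classes
\cite{Bu}. For the class of the identity and a free action, the higher indices
were computed by Atiyah \cite{At} in degree zero and by Connes and Moscovici
\cite{CM} in general. The extensions to proper actions are due to Wang \cite{Wa}
and to Pflaum, Posthuma and Tang \cite{PPT2}. For the class of an arbitrary element
$\gamma$, degree zero was treated by Wang and Wang \cite{WW}. Piazza, Posthuma,
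Song and Tang \cite{PPST} settled all degrees. They use Lott's complex
$\mathscr C^\bullet_\gamma(\Gamma)$ \cite{Lo2}, in which a cocycle $c$ determines
both a cyclic cocycle $\tau_c$ supported on the class of $\gamma$ and a form
$\Psi^\gamma(c)$ on $M^\gamma$. The definitions are in Subsection \ref{ss:defs}.

\begin{theorem}[Higher Lefschetz formula]\label{thm:main}
Let $\gamma\in\Gamma$ have a fixed point in $M$, and let
$c\in\mathscr C^{2q}_\gamma(\Gamma)$ be a cocycle. Let $\chi_\gamma$ be a cut-off
function for the action of the centralizer of $\gamma$ on $M^\gamma$. Then
\[
\langle\Ind_c(D_V),\Phi(\tau_c)\rangle
=\frac{q!}{(2\pi i)^q(2q)!}\int_{M^\gamma}(-i)^{\frac{n-a}2}\,
\chi_\gamma\,\Psi^\gamma(c)\wedge AS_\gamma(D_V).
\]
\end{theorem}

This is the main theorem of \cite{PPST} in its full generality, with one
correction: \emph{the constant printed there is $2(-1)^q$ times ours}. For the index
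class and the pairing as defined in \cite{PPST}, the constant above is the right
one. Remark \ref{rem:constant} explains the difference and checks the constant on
an example.

\medskip
\noindent The proof has four steps.

\smallskip
\noindent{\bf (1).} The translates of a cut-off function form a single function
$\theta$ on $M$ with values in an exterior algebra. The cocycle $c$ defines a
functional $\Tr_c$ on kernels with coefficients in this algebra, and
$\Phi(\tau_c)(A_0,\dots,A_{2q})=\Tr_c(A_0[\theta,A_1]\cdots[\theta,A_{2q}])$.

\smallskip
\noindent{\bf (2).} On a suitable algebra $\cB$ of such kernels, $\Tr_c$ is a
trace. The trace of any lift of the index idempotent to $\cB$ is
$(-1)^q\binom{2q}q$ times the higher index.

\smallskip
\noindent{\bf (3).} One lift is the index idempotent of $D$ twisted by the
connection $d+\theta\,d\theta$. This gives a McKean--Singer formula for the higher
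index.

\smallskip
\noindent{\bf (4).} The twist multiplies $AS_\gamma(D_V)$ by
$\exp(-(d\theta)^2/2\pi i)$, and $c$ sends $(d\theta)^{2q}$ to $\Psi^\gamma(c)$.

\medskip
The only short time limit that occurs is therefore that of a single function of a
single Dirac operator. Besides standard elliptic theory we use two classical
results, both stated in the Appendix: finite propagation speed, and the degree zero
local theorem on closed manifolds. No result of \cite{PPST} is used. Table
\ref{table} compares the two proofs.

\begin{table}[h]
\small
\begin{tabular}{|p{2.3cm}|p{5.2cm}|p{3.7cm}|}
\hline
Task & In \cite{PPST} & Here\\ \hline
Rewriting the cocycle & two Alexander--Spanier complexes and a homotopy
& one change of variables\\ \hline
Products of $2q+1$ kernels & new commutator estimates in the Volterra--Getzler
calculus & conjugacy of lifted idempotents\\ \hline
The limit & four families of terms, contour integrals, Mehler's formula
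& the classical local theorem\\ \hline
\end{tabular}
\smallskip
\caption{The two proofs of the higher Lefschetz formula}\label{table}
\end{table}

The ingredients have a history. That even cyclic cocycles come from traces on
nilpotent extensions is a basic principle of the theory of Cuntz and Quillen
\cite{CQ}, and \eqref{eq:lift} is their formula for lifting an idempotent. Twisting
by a trivial line bundle with a projectively invariant connection is the method of
Gromov \cite{Gr} and Mathai \cite{Ma} for classes of degree two. Guo and Mathai
\cite{GM} used it to obtain delocalized fixed point formulas for such classes; see
also \cite{Guo}. Reaching every class through the powers of a universal class with
coefficients is the idea of the Berstein--\v Svarc class \cite{DR}. Functional
calculus through the wave equation goes back to \cite{CGT}. From \cite{PPST} we take
the idea of building the index idempotent from a truncated Gaussian, and the
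finiteness argument of Lemma \ref{lem:finite}. What we add is the observation that
the one abelian twist $\theta\,d\theta$ realizes the nilpotent extension
geometrically, in every degree.

There are other approaches to related formulas. Lott \cite{Lo1} treats free actions
with a superconnection over noncommutative forms. Perrot \cite{Pe} uses a bivariant
JLO cocycle to localize the Chern character of the index of a proper action, in the
entire cyclic homology of a Banach completion of the group algebra. Pflaum, Posthuma
and Tang \cite{PPT1} treat orbifolds by deformation quantization. Carrillo Rouse,
Wang and Wang \cite{CWW} construct and compute a pairing of
$K^*_{\rm top}(\Gamma)$ with $HP^*(\CC\Gamma)$ by means of deformation groupoids.
We need none of this machinery.

\medskip
\noindent{\bf Organization of the paper.}
{\bf Sections \ref{s:char}} and {\bf \ref{s:lift}} are algebraic and contain steps
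(1) and (2). {\bf Section \ref{s:fp}} contains step (3). In {\bf Section
\ref{s:main}} we carry out step (4) and prove Theorem \ref{thm:main}. The
{\bf Appendix} states the two quoted results.

\section{The characteristic map and the exterior algebra}\label{s:char}

\subsection{Cocycles and the index pairing}\label{ss:defs}
We fix $\gamma$ and $c$ as in Theorem \ref{thm:main}. By properness $\gamma$ has
finite order. We write $Z$ for its centralizer. A cut-off function for a proper
action is a nonnegative function whose translates add up to $1$. Fix one,
$\chi\in C^\infty_c(M)$, for the action of $\Gamma$, and put
$\chi_g(x)=\chi(g^{-1}x)$. Let $e_0,e_1$ be the projections of $E$ onto $E^+,E^-$,
and let $\epsilon=e_0-e_1$. A subset of $M\times M$ is $\Gamma$-compact if it is the
orbit of a compact set under the diagonal action. For a smooth kernel $A$ we write
$\Tr A=\int_M\tr A(x,x)\,dx$. An element $g\in\Gamma$ acts on sections of $E$, and
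$Ag$ has the kernel $A(x,gy)g$.

The objects in Theorem \ref{thm:main} are defined as follows
\cite{Lo2,CM,PPST}. The cocycle $c$ is an alternating function on $\Gamma^{k+1}$,
$k=2q$, such that
\begin{gather*}
c(zg_0,\dots,zg_k)=c(g_0,\dots,g_k)=c(\gamma g_0,g_1,\dots,g_k)\qquad(z\in Z),\\
\sum_j(-1)^jc(g_0,\dots,\widehat{g_j},\dots,g_{k+1})=0 .
\end{gather*}
If $\gamma_0\cdots\gamma_k=\eta^{-1}\gamma\eta$, one sets
$\tau_c(\gamma_0,\dots,\gamma_k)=c(\eta,\eta\gamma_0,\dots,\eta\gamma_0\cdots\gamma_{k-1})$.
If the product is not conjugate to $\gamma$, one sets
$\tau_c(\gamma_0,\dots,\gamma_k)=0$. Then
\begin{align*}
\Phi(\tau_c)(A_0,\dots,A_k)&=\sum_{\gamma_0,\dots,\gamma_k}
\tau_c(\gamma_0,\dots,\gamma_k)\Tr(\chi A_0\gamma_0\cdots\chi A_k\gamma_k)
\qquad(A_j\in\cA),\\
\Psi^\gamma(c)&=\sum_{g_0,\dots,g_k}c(g_0,\dots,g_k)\,
\chi_{g_0}\,d\chi_{g_1}\wedge\dots\wedge d\chi_{g_k}\big|_{M^\gamma}.
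\end{align*}
The first sum is finite and the second is locally finite.

Let $Q$ be an invariant parametrix of $D^+$ of $\Gamma$-compact support, with
remainders $S_+=1-QD^+$ and $S_-=1-D^+Q$. The index class is
$\Ind_c(D)=[P]-[e_1]$, where
\begin{equation}\label{eq:P}
P=\begin{pmatrix}S_+^2&S_+(1+S_+)Q\\ S_-D^+&1-S_-^2\end{pmatrix}\in e_1+\cA .
\end{equation}
With the normalization of \cite{PPST}, the pairing is
\begin{equation}\label{eq:pairing}
\langle\Ind_c(D),\Phi(\tau_c)\rangle=\Phi(\tau_c)(R,\dots,R),\qquad R=P-e_1 .
\end{equation}
It does not depend on $Q$; see also Remark \ref{rem:indep}.

\subsection{The function $\theta$}
Let $U$ be the complex vector space with basis $\gamma^\ZZ\backslash\Gamma$, and let
$v_g$ be the basis vector given by the coset of $g$. The group $Z$ acts on $U$ by
$zv_g=v_{zg}$, and $\gamma$ acts trivially. Let $\partial$ be the odd derivation of
the exterior algebra $\bigwedge U$ with $\partial v_g=1$ for all $g$. The conditions
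on $c$ say that $c(v_{g_0}\cdots v_{g_{2q}})=c(g_0,\dots,g_{2q})$ defines a
$Z$-invariant linear functional on $\bigwedge^{2q+1}U$ with $c\circ\partial=0$.

Let $\Lambda$ be the quotient of $\bigwedge U$ by the elements of degree greater than
$2q$. Let $K\subset\Lambda$ be the unital subalgebra generated by the products $vw$
with $v,w\in U$ and $\partial v=\partial w=0$. For $\xi\in\Lambda$, with component
$\xi_{2q}$ in degree $2q$, put
\[
\lambda(\xi)=c(v_e\,\xi_{2q}).
\]

\begin{lemma}\label{lem:lambda}
If $\xi\in K$, $v\in U$ and $\partial v=1$, then $\lambda(\xi)=c(v\,\xi_{2q})$. In
particular the restriction of $\lambda$ to $K$ is $Z$-invariant.
\end{lemma}

\begin{proof}
Since $\partial\xi_{2q}=0$, we have $(v-v_e)\xi_{2q}=\partial(v_ev\,\xi_{2q})$, on
which $c$ vanishes. Hence $\lambda(z\xi)=c(v_z\cdot z\xi_{2q})=\lambda(\xi)$ for
$z\in Z$.
\end{proof}

Define $\theta\colon M\to U$ by $\theta(x)=\sum_{g\in\Gamma}\chi_g(x)v_g$. Then
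\[
\theta^2=0,\qquad\partial\theta=1,\qquad\theta(zx)=z\theta(x)\quad(z\in Z),
\qquad\theta(\gamma x)=\theta(x).
\]
All tensor products with $\bigwedge U$ and $\Lambda$ are \emph{ungraded}: their
elements commute with scalar differential forms and with operators on $E$. Since
$\partial(d\theta)=0$, Lemma \ref{lem:lambda} gives, on $M^\gamma$,
\begin{equation}\label{eq:Psi}
\Psi^\gamma(c)=c\big(\theta\,(d\theta)^{2q}\big)=\lambda\big((d\theta)^{2q}\big).
\end{equation}

\subsection{The functional $\Tr_c$}
Let $T\subset\Gamma$ be a set of representatives for $Z\backslash\Gamma$. Then
$\rho=\sum_{g\in T}\chi_g$ is a cut-off function for the action of $Z$ on $M$. Its
support need not be compact, but the next lemma makes up for that.

\begin{lemma}\label{lem:finite}
Let $C\subset M\times M$ be $\Gamma$-compact. Then the set
$\{x:(x,\gamma x)\in C\}$ meets $\supp\chi_g$ for only finitely many $g\in T$.
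\end{lemma}

\begin{proof}
If $x=gy$ lies in this set and $y\in\supp\chi$, then $(y,g^{-1}\gamma gy)$ lies in
the compact set $C\cap(\supp\chi\times M)$. By properness $g^{-1}\gamma g$ lies in a
fixed finite set. The map $g\mapsto g^{-1}\gamma g$ is injective on $T$.
\end{proof}

A \emph{$\Lambda$-kernel} is a smooth kernel $A(x,y)\in\Hom(E_y,E_x)\otimes\Lambda$
which is supported in a $\Gamma$-compact set and locally involves only finitely many
$v_g$. Such kernels form an algebra of operators on $C_c^\infty(M,E)\otimes\Lambda$.
By Lemma \ref{lem:finite} we can define
\[
\Tr_c(A)=\lambda\big(\Tr(\rho A\gamma)\big)
=\int_M\rho(x)\,\lambda\big(\tr[A(x,\gamma x)\gamma]\big)\,dx .
\]

\begin{proposition}\label{prop:cocycle}
For $A_0,\dots,A_{2q}\in\cA$,
\[
\Phi(\tau_c)(A_0,\dots,A_{2q})=\Tr_c\big(A_0[\theta,A_1]\cdots[\theta,A_{2q}]\big).
\]
\end{proposition}

\begin{proof}
Let $k=2q$. The tuples $(\gamma_0,\dots,\gamma_k)$ whose product is conjugate to
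$\gamma$ are parametrized bijectively by
$(g_0,\dots,g_k)\in Z\backslash\Gamma^{k+1}$, through $\gamma_j=g_j^{-1}g_{j+1}$ for
$j<k$ and $\gamma_k=g_k^{-1}\gamma g_0$. In these variables
$\tau_c(\gamma_0,\dots,\gamma_k)=c(g_0,\dots,g_k)$ and
\[
\chi A_0\gamma_0\cdots\chi A_k\gamma_k
=g_0^{-1}(\chi_{g_0}A_0\cdots\chi_{g_k}A_k\gamma)g_0 .
\]
The function $\kappa=\tr[A_0(x_0,x_1)\cdots A_k(x_k,\gamma x_0)\gamma]$ on $M^{k+1}$
is $Z$-invariant. Writing $\theta_j=\theta(x_j)$, we get
\begin{align*}
\Phi(\tau_c)(A_0,\dots,A_k)
&=\sum_{Z\backslash\Gamma^{k+1}}c(g_0,\dots,g_k)
\int_{M^{k+1}}\chi_{g_0}(x_0)\cdots\chi_{g_k}(x_k)\,\kappa\\
&=\int_{M^{k+1}}\rho(x_0)\,c(\theta_0\cdots\theta_k)\,\kappa .
\end{align*}
For the second equality, insert $1=\sum_{z\in Z}\rho(zx_0)$ and translate all the
$x_j$ and $g_j$ by $z$. Since $k$ is even,
\[
\theta_0\theta_1\cdots\theta_k=\theta_1\cdots\theta_k\theta_0
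=\theta_1(\theta_1-\theta_2)\cdots(\theta_{k-1}-\theta_k)(\theta_k-\theta_0)
\]
for $k>0$. So Lemma \ref{lem:lambda} gives
$c(\theta_0\cdots\theta_k)=\lambda\big((\theta_1-\theta_2)\cdots(\theta_k-\theta_0)\big)$,
where the product is empty if $k=0$. This proves the claim, because $[\theta,A]$ has
the kernel $(\theta(x)-\theta(y))A(x,y)$ and $\theta(\gamma x_0)=\theta_0$.
\end{proof}

We shall twice use the following standard fact. If $\rho_1,\rho_2$ are cut-off
functions for a proper action of $Z$, and $\nu$ is an invariant density with
$\rho_1\nu$ integrable, then
\begin{equation}\label{eq:cutoff}
\int\rho_1\,\nu=\sum_{z\in Z}\int\rho_1\,(z^*\rho_2)\,\nu
=\sum_{z\in Z}\int(z^*\rho_1)\,\rho_2\,\nu=\int\rho_2\,\nu .
\end{equation}

\section{Lifting the index idempotent}\label{s:lift}

\subsection{An algebra on which $\Tr_c$ is a trace}
Put $\sigma(x,y)=1+\theta(x)\theta(y)\in\Lambda$. Multiplying out, one finds that
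$\sigma(x,y)\sigma(y,x)=1$ and
\begin{equation}\label{eq:sigma}
\sigma(x,y)\sigma(y,w)
=\sigma(x,w)\big(1+(\theta(x)-\theta(y))(\theta(y)-\theta(w))\big)
\in\sigma(x,w)K .
\end{equation}

\begin{definition}
Let $\cB$ be the space of $\Lambda$-kernels $A$ which commute with the diagonal
action of $Z$ on $C^\infty_c(M,E)\otimes\Lambda$ and satisfy
\[
A(x,y)\in\Hom(E_y,E_x)\otimes\sigma(x,y)K\qquad\text{for all }x,y\in M .
\]
By \eqref{eq:sigma} it is an algebra. We adjoin $e_0$ and $e_1$ to obtain a unital
algebra $\cB^+$, and we set $\Tr_c(e_0)=\Tr_c(e_1)=0$.
\end{definition}

\begin{lemma}\label{lem:trace}
The functional $\Tr_c$ is a trace on $\cB^+$.
\end{lemma}

\begin{proof}
For $A,A'\in\cB$ let $J(x,y)=\lambda\big(\tr[A(x,y)A'(y,\gamma x)\gamma]\big)$. The
argument of $\lambda$ lies in $\sigma(x,y)\sigma(y,x)K=K$. So $J$ is $Z$-invariant by
Lemma \ref{lem:lambda}. By definition $\Tr_c(AA')=\iint\rho(x)J(x,y)$, and the
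integrand has compact support by Lemma \ref{lem:finite}.

Since $\gamma$ acts trivially on $\Lambda$, we have
$A(\gamma x,\gamma y)\gamma=\gamma A(x,y)$. Since the even part of $\Lambda$ is
commutative, it follows that
\[
\Tr_c(A'A)=\iint\rho(y)\,
\lambda\big(\tr[A'(y,\gamma x)A(\gamma x,\gamma y)\gamma]\big)
=\iint\rho(y)J(x,y).
\]
The two integrals agree by \eqref{eq:cutoff}. Finally
$\Tr_c(e_jA)=\Tr_c(Ae_j)$, because $e_j$ commutes with $\gamma$.
\end{proof}

\subsection{The trace of a lift}
Let $P\in e_1+\cA$ be an idempotent. A \emph{lift} of $P$ is an idempotent in
$e_1+\cB$ whose component of degree zero in $\Lambda$ is $P$.

\begin{proposition}\label{prop:lift}
Lifts of $P$ exist. Every lift $\widetilde P$ satisfies
\[
\Tr_c(\widetilde P)=(-1)^q\binom{2q}q\,\Phi(\tau_c)(R,\dots,R),\qquad R=P-e_1 .
\]
\end{proposition}

\begin{proof}
For $q=0$ this is Proposition \ref{prop:cocycle}, so let $q\ge1$. If $P_1,P_2$ are
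lifts, then $w=P_1P_2+(1-P_1)(1-P_2)$ satisfies $P_1w=wP_2$. It is invertible in
$\cB^+$, since $w-1$ has no component of degree zero and is therefore nilpotent. By
Lemma \ref{lem:trace} all lifts have the same trace. It remains to construct one and
to compute its trace.

Let $p=P+\theta P\theta$. As $\theta e_1\theta=0$, the operator
$p-e_1=R+\theta R\theta$ has the kernel $\sigma(x,y)R(x,y)$, so it lies in $\cB$. From
$\theta^2=0$ and $P^2=P$ we get
\[
\omega:=p^2-p=\theta P\theta P+P\theta P\theta-\theta P\theta
=[\theta,P]^2=[\theta,R]^2 .
\]
Thus $\omega\in\cB$ has degree two and commutes with $p$, and
$(2p-1)^2=1+4\omega$. Hence
\begin{equation}\label{eq:lift}
\widetilde P=\tfrac12+\big(p-\tfrac12\big)(1+4\omega)^{-1/2}
=\tfrac12+\big(p-\tfrac12\big)\sum_{j=0}^q(-1)^j\binom{2j}j\omega^j
\end{equation}
is a lift. Its component of degree $2q$ is $(-1)^q\binom{2q}qR\,\omega^q$ plus a
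linear combination of $(e_1-\frac12)\omega^q$ and $\theta R\theta\,\omega^{q-1}$.

Because $\theta$ anticommutes with $[\theta,R]$, these last two operators have the
form $\theta X+X\theta$, with $X=(e_1-\frac12)R[\theta,R]^{2q-1}$ and
$X=R\theta\,\omega^{q-1}$ respectively. In both cases $X$ has odd degree, so the
kernel of $\theta X+X\theta$ is $(\theta(x)-\theta(y))X(x,y)$. This vanishes at
$y=\gamma x$ and contributes nothing to $\Tr_c$. We conclude that
$\Tr_c(\widetilde P)=(-1)^q\binom{2q}q\Tr_c(R[\theta,R]^{2q})$, and Proposition
\ref{prop:cocycle} finishes the proof.
\end{proof}

\begin{remark}\label{rem:indep}
This also shows directly that \eqref{eq:pairing} is well defined. A change of
parametrix conjugates $P$ by an invertible $w\in1+\cA$ \cite{CM}, and
$w+\theta w\theta$ is an invertible element of $\cB^+$ which conjugates lifts to
lifts.
\end{remark}

\section{Finite propagation and the twisted Dirac operator}\label{s:fp}

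Let $\cl$ denote Clifford multiplication, so that $[D,\phi]=\cl(d\phi)$ for a function
$\phi$. We shall obtain a second lift of the index idempotent from
\[
\DD=D+\theta D\theta=D+\cl(\theta\,d\theta).
\]
Note that $\theta\,d\theta$ is a locally finite sum $\sum b_\mu\alpha_\mu$, where the
$b_\mu\in\Lambda$ have degree two and the $\alpha_\mu$ are real, compactly supported,
$\gamma$-invariant one-forms. Indeed, the coefficient of $v_g$ in $\theta$ is the sum
of the $\chi_h$ over the finite coset $\gamma^\ZZ g$.

\subsection{Functional calculus}
Let $\cP$ be the algebra of functions $f(u)=\int\hat f(s)e^{isu}ds$ with
$\hat f\in C_c^\infty(\RR)$. Let $\alpha$ be a compactly supported complex one-form,
and let $B=\cl(\alpha)$. The terms of the Dyson series of $e^{is(D+B)}$ are
\[
W_0(s)=e^{isD},\qquad W_k(s)=i\int_0^se^{i(s-r)D}B\,W_{k-1}(r)\,dr .
\]
They satisfy $\|W_k(s)\|\le\|B\|^k|s|^k$ and
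$-iW_k'=DW_k+BW_{k-1}=W_kD+W_{k-1}B$, with $W_{-1}=0$. For $f\in\cP$ put
\[
X_k(f)=X_k(f,\alpha)=\int\hat f(s)W_k(s)\,ds .
\]
Since $\widehat{uf}=i\hat f'$, integration by parts gives
\begin{equation}\label{eq:rec}
X_k(uf)=DX_k(f)+BX_{k-1}(f)=X_k(f)D+X_{k-1}(f)B .
\end{equation}
It follows by induction on $k$ that $X_k(f)$ has a smooth kernel. Indeed, for all
$j,l$ the operator $D^jX_k(f)D^l$ differs from the bounded operator $X_k(u^{j+l}f)$ by
a smoothing operator, and $D$ is elliptic. If $\supp\hat f\subset(-r,r)$, then by
Theorem \ref{thm:wave} the kernel $X_k(f)(x,y)$ vanishes for $d(x,y)>r$ and depends
only on the data within distance $r$ of $y$.

If $\alpha=\sum b_\mu\alpha_\mu$ is a finite sum, then $W_k(s)$ and $X_k(f)$ are
homogeneous polynomials of degree $k$ in the scalars $b_\mu$. We may substitute for
the $b_\mu$ any elements of $\Lambda$ of degree two, since these commute. By finite
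propagation we may then allow locally finite sums. So we can define the
$\Lambda$-kernel
\[
f(\DD)=\sum_{k=0}^qX_k(f,\theta\,d\theta),
\]
whose $k$-th term has degree $2k$ and whose term of degree zero is $f(D)$.

\begin{lemma}\label{lem:calculus}
The map $f\mapsto f(\DD)$ is an algebra homomorphism $\cP\to\cB$. The operator
$f(\DD)$ commutes with $\epsilon$ if $f$ is even, and anticommutes with it if $f$ is
odd.
\end{lemma}

\begin{proof}
Let $W=\sum_{k\le q}W_k$, formed with $\alpha=\theta\,d\theta$. For
$\psi\in C_c^\infty(M,E)\otimes\Lambda$, the curve $\psi_s=W(s)\psi$ solves
$\partial_s\psi_s=i\DD\psi_s$ with $\psi_0=\psi$. It is the only solution, because the
component of lowest degree of the difference of two solutions would solve the equation
for $D$ with zero initial value. Uniqueness implies that $W(s)W(s')=W(s+s')$, that
$\epsilon W(s)\epsilon=W(-s)$, and that $W(s)$ commutes with $Z$. This proves
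everything except the condition on the values of the kernel.

To check that condition, fix $y\in M$ and let $\sigma_y=\sigma(\cdot,y)$. Then
$\sigma_y^{-1}d\sigma_y=-\theta(y)\,d\theta$, so
\[
\DD_y:=\sigma_y^{-1}\DD\,\sigma_y=D+\cl\big((\theta-\theta(y))\,d\theta\big).
\]
The one-form on the right has coefficients in $K$. Hence so does the kernel of
$f(\DD_y)$, defined by the same series. By uniqueness again,
$f(\DD)=\sigma_yf(\DD_y)\sigma_y^{-1}$. Since $\sigma_y(y)=1$, we obtain
$f(\DD)(x,y)=\sigma(x,y)\,f(\DD_y)(x,y)$.
\end{proof}

\subsection{A McKean--Singer formula for the higher index}

\begin{proposition}\label{prop:MS}
If $f\in\cP$ is even and $f(0)=1$, then
\[
(-1)^q\binom{2q}q\,\langle\Ind_c(D),\Phi(\tau_c)\rangle
=\Tr_c\big(\epsilon\,f^2(\DD)\big).
\]
\end{proposition}

\begin{proof}
The odd function
\[
f_1(u)=\frac{1-f(u)}u=-i\int\hat f(s)\int_0^se^{iru}\,dr\,ds
\]
has a bounded, compactly supported Fourier transform. So $h=f(1+f)f_1$ lies in $\cP$,
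and $Q=f_1(D)|_{E^-}$ is an invariant parametrix of $D^+$ of finite propagation, with
remainders $S_\pm=f(D)|_{E^\pm}$. (It is pseudodifferential, since it differs from a
pseudodifferential parametrix $Q'$ by the smoothing operator $QS'_--S_+Q'$.) On
$E^+\oplus E^-$ consider
\[
\widetilde P=\begin{pmatrix}f^2(\DD)&h(\DD)\\ (uf)(\DD)&1-f^2(\DD)\end{pmatrix}
\in e_1+\cB .
\]
It is an idempotent, by Lemma \ref{lem:calculus} and the identity
$h\cdot uf=f^2(1-f^2)$. Its component of degree zero is \eqref{eq:P}. Its off-diagonal
entries do not contribute to $\Tr_c$. Now apply Proposition \ref{prop:lift}.
\end{proof}

\section{The higher Lefschetz formula}\label{s:main}

\subsection{The short time limit}
Let $G_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$, so that $e^{-tu^2}=\int G_t(s)e^{isu}ds$.
Choose an even function $\beta\ge0$ in $C_c^\infty(-\frac12,\frac12)$ which equals $1$
near $0$. Define $f_t,F_t\in\cP$ by
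\[
\hat f_t=\frac{\beta\,G_{t/2}}{\int\beta\,G_{t/2}},\qquad F_t=f_t^2 .
\]
Then $f_t$ is even, $f_t(0)=1$ and $\supp\hat F_t\subset(-1,1)$. Away from $s=0$ the
Gaussian and its derivatives are exponentially small as $t\to0$. So
$\hat f_t-G_{t/2}$ is $O(t^\infty)$ in every Schwartz seminorm, and the same holds for
$\hat F_t-G_t=(\hat f_t-G_{t/2})*(\hat f_t+G_{t/2})$. Together with the scaling of
$G_t$, this gives, for all integers $j,l\ge0$ and $t\to0$,
\begin{equation}\label{eq:gauss}
\sup_u\,(1+|u|)^j\,\big|F_t(u)-e^{-tu^2}\big|\to0,\qquad
\int|s|^l\,\big|\widehat{u^jF_t}(s)\big|\,ds=O\big(t^{\frac{l-j}2}\big).
\end{equation}

The next proposition says that the classical local theorem can be expanded in powers
of a twisting one-form. We abbreviate $\Theta=(-i)^{\frac{n-a}2}AS_\gamma(D_V)$.

\begin{proposition}\label{prop:limit}
Let $\phi\in C_c^\infty(M)$ and $\alpha=\sum_{\mu=1}^mb_\mu\alpha_\mu$, where the
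$\alpha_\mu$ are real, compactly supported, $\gamma$-invariant one-forms. Then for
every $k\ge0$
\[
\lim_{t\to0}\Tr\big(\phi\,\epsilon\,X_k(F_t,\alpha)\,\gamma\big)
=\frac1{k!}\int_{M^\gamma}\phi\,\Big(\frac{-d\alpha}{2\pi i}\Big)^k\wedge\Theta ,
\]
coefficient by coefficient as polynomials in $b=(b_1,\dots,b_m)$.
\end{proposition}

\begin{proof}
Only the finite group $\gamma^\ZZ$ enters the statement. By finite propagation, both
sides depend only on the data near a compact $\gamma$-invariant set $L$, which is
independent of $t$ and may be taken to contain the supports of $\phi$ and the
$\alpha_\mu$. Choose a compact $\gamma$-invariant domain with smooth boundary which
contains $L$ in its interior. Its double is a closed manifold with an equivariant spin
structure and an equivariant bundle extending $V$. The metrics and the connection
extend to the double from a neighbourhood of $L$, by a partition of unity and averaging
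over $\gamma^\ZZ$. So we may assume that $M$ is closed. The Sobolev inclusion
$H^{n+1}\subset L^2$ is then of trace class.

Fix $b\in(i\RR)^m$ and let $B=\cl(\alpha)$. Then $D+B$ is the Dirac operator of the
$\gamma$-invariant unitary connection $\nabla^V+\alpha$, whose curvature is
$F^V+d\alpha$. By \eqref{eq:gauss}, $F_t(D+B)-e^{-t(D+B)^2}$ tends to $0$ in trace
norm. Theorem \ref{thm:local} therefore gives
\begin{equation}\label{eq:twisted}
\lim_{t\to0}\Tr\big(\phi\,\epsilon\,F_t(D+B)\,\gamma\big)
=\int_{M^\gamma}\phi\,e^{-d\alpha/2\pi i}\wedge\Theta .
\end{equation}

Consider the remainders $Y_l(f)=f(D+B)-\sum_{k<l}X_k(f)$. Duhamel's formula gives
$\|e^{is(D+B)}-\sum_{k<l}W_k(s)\|\le\|B\|^l|s|^l$. With \eqref{eq:gauss}, this proves
the case $p=0$ of the estimate
\[
\|Y_l(u^jF_t)\|_{L^2\to H^p}=O\big(t^{\frac{l-j-p}2}\big)
\qquad(l\ge p\ge0,\ j\ge0).
\]
The general case follows by induction on $p$, from the elliptic estimate
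$\|\psi\|_{H^{p+1}}\le C(\|D\psi\|_{H^p}+\|\psi\|_{H^p})$ and the identity
$DY_l(f)=Y_l(uf)-BY_{l-1}(f)$, which is a consequence of \eqref{eq:rec}.

Taking $p=n+1$ and any $l\ge n+2$, we see that $Y_l(F_t)\to0$ in trace norm. So we may
replace $F_t(D+B)$ in \eqref{eq:twisted} by $\sum_{k<l}X_k(F_t,\alpha)$. Both sides are
now polynomials in $b$ of degree less than $l$. For such polynomials, pointwise
convergence on $(i\RR)^m$ implies convergence of the coefficients. Compare the
homogeneous parts of degree $k$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Proposition \ref{prop:MS} to $f_t$. Since $\lambda$ only sees degree $2q$, we
have for every $t>0$
\[
(-1)^q\binom{2q}q\,\langle\Ind_c(D),\Phi(\tau_c)\rangle
=\lambda\Big(\Tr\big(\rho\,\epsilon\,X_q(F_t,\theta\,d\theta)\,\gamma\big)\Big).
\]
The kernels $X_q(F_t,\theta\,d\theta)$ are supported in the $\Gamma$-compact set
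$\{d(x,y)\le1\}$. By Lemma \ref{lem:finite} we may replace $\rho$ by a finite subsum
$\phi\in C_c^\infty(M)$, which agrees with $\rho$ on $M^\gamma$. By finite propagation
we may then replace $\theta\,d\theta=\sum b_\mu\alpha_\mu$ by a finite subsum. Neither
choice depends on $t$. Now let $t\to0$. Proposition \ref{prop:limit}, the identity
$d(\theta\,d\theta)=(d\theta)^2$ and \eqref{eq:Psi} give
\[
(-1)^q\binom{2q}q\,\langle\Ind_c(D),\Phi(\tau_c)\rangle
=\frac{(-1)^q}{q!\,(2\pi i)^q}\int_{M^\gamma}\rho\,\Psi^\gamma(c)\wedge\Theta .
\]
The top degree part of $\Psi^\gamma(c)\wedge\Theta$ is a $Z$-invariant density on
$M^\gamma$, so by \eqref{eq:cutoff} we may replace $\rho$ by $\chi_\gamma$. Dividing by
$(-1)^q\binom{2q}q$ proves the theorem.
\end{proof}

\begin{remark}\label{rem:constant}
The constant printed in \cite{PPST} is $2(-1)^q\,q!/((2\pi i)^q(2q)!)$. The remark
which closes Section 5 of that paper attributes the factor $2$ to the use of a doubled
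idempotent. For the class of \eqref{eq:P} it must be absent, as the case of the trivial
group and $q=0$ shows. The sign appears to come from the doubled matrix in
\cite[Section 5.1]{PPST}. On $E^+\oplus E^-$ its upper right entry is the negative of
the one in the Connes--Moscovici matrix, and each term which survives in the limit
contains that entry $q$ times. For $\gamma=e$, our constant agrees with the
Connes--Moscovici formula as recalled in the introduction of \cite{PPST}.

Here is an independent check with $q=1$. Let $\ZZ^2$ act on $\RR^2$, with $\gamma=e$,
$V$ trivial, $D^+=\partial_1+i\partial_2$ and $c(g_0,g_1,g_2)=\det(g_1-g_0,g_2-g_0)$.
Choose $\chi$ with $\sum_g\chi_g(x)g=x$. Then $\Psi^e(c)=2\,dx^1\wedge dx^2$, and
Theorem \ref{thm:main} predicts the value $1/2\pi i$. On the other hand
\eqref{eq:pairing} is the trace per unit area of $R\,[[x^1,R],[x^2,R]]$. Take $P$ as in
the proof of Proposition \ref{prop:MS}. It is a Fourier multiplier whose symbol
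$p(\xi)$ has range spanned by $(f(|\xi|),\,i(\xi_1+i\xi_2))$. This is a line bundle of
degree $-1$ on $\RR^2\cup\{\infty\}$, so $\int\tr(p\,dp\,dp)=2\pi i$. The pairing is
$-(2\pi)^{-2}\int\tr(p\,dp\,dp)=1/2\pi i$, as predicted.
\end{remark}

\appendix
\section{Two classical theorems}

In both statements $M$ is a Riemannian spin manifold of even dimension $n$, and
$D=D_V$ is the Dirac operator twisted by a Hermitian bundle with a unitary connection.

\begin{theorem}[Finite propagation speed \cite{Ch}]\label{thm:wave}
If $M$ is complete, then $D$ is essentially self-adjoint on $C_c^\infty(M,E)$. For
$\psi\in C_c^\infty(M,E)$, the section $\psi_s=e^{isD}\psi$ is the unique smooth
solution of $\partial_s\psi_s=iD\psi_s$ with $\psi_0=\psi$, and it is supported within
distance $|s|$ of $\supp\psi$.
\end{theorem}

A manifold with a cocompact isometric action is complete, so the theorem applies in
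Section \ref{s:fp}. The second result is due to Donnelly and Patodi \cite{DP} and to
Gilkey \cite{Gi}. For proofs see \cite[Chapter 6]{BGV} or \cite[Section 4]{PW}.

\begin{theorem}[Local equivariant index theorem]\label{thm:local}
Let $M$ be closed. Let $\gamma$ belong to a finite group which acts on $M$, on its spin
structure and on $V$, preserving the metrics and the connection. Then for every
$\phi\in C^\infty(M)$
\[
\lim_{t\to0}\Tr\big(\phi\,\epsilon\,e^{-tD^2}\gamma\big)
=\int_{M^\gamma}(-i)^{\frac{n-a}2}\,\phi\,AS_\gamma(D_V).
\]
\end{theorem}

As usual, the orientation of $M^\gamma$ and the sign of the square root in
\eqref{eq:AS} are matched by means of the action of $\gamma$ on $\mathcal S$. The
integrand is thus a density determined by the local data, and it is preserved by every
symmetry that commutes with $\gamma$. The same convention is used in Theorem
\ref{thm:main}.

\end{document}
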